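\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\hex}{\lambda_{\mathrm{hex}}}

\begin{document}

\title{The honeycomb inequality for the first eigenvalue of a lattice tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in the plane and let $D$ be a domain whose translates by $\Gamma$ are disjoint. We show that the first Dirichlet eigenvalue of $D$ is at least that of the regular hexagon whose area is the covolume of $\Gamma$, and that only the regular hexagon attains this bound. No convexity or regularity is assumed. This settles the lattice case of the spectral honeycomb conjecture. More generally, we prove the min-max form of the conjecture for periodic partitions with two cells per period, and with any number of cells if one period is short (see \S 1.2). The proof uses signings, monotonicity and a local-global principle, loosely analogous to those that Alon and Goresky used for nodal counts on graphs.
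\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
For an open set $D\subset\RR^2$ let $\lambda(D)$ denote the first eigenvalue of the Dirichlet Laplacian. Let $\Gamma\subset\RR^2$ be a lattice. A {\em periodic partition with $k$ cells per period} consists of nonempty connected open sets $D_1,\dots,D_k$ such that the {\em cells} $D_i+v$, for $1\le i\le k$ and $v\in\Gamma$, are pairwise disjoint. The cells need not be bounded and they need not fill the plane. The {\em area per cell} and the {\em energy} of the partition are
\[ A=\frac{|\RR^2/\Gamma|}{k},\qquad E=A\cdot\max_i\lambda(D_i).\]
The energy is invariant under scaling. For the tiling by regular hexagons it equals $\hex\approx18.59$, the first eigenvalue of the regular hexagon of area one.

The {\em spectral honeycomb conjecture} asserts that $E\ge\hex$ for every periodic partition.\footnote{It is usually stated for optimal $k$-partitions of a bounded domain as $k\to\infty$. One passes between the two statements by repeating a partition of a square periodically, and by restricting a periodic partition to a large square.} In this min-max form it is attributed to van den Berg, see \cite{HHT,BHV,BH}. Caffarelli and Lin \cite{CL} proposed the same bound for the average of the eigenvalues, and there is numerical support in \cite{BBO,BHV}.

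The Faber--Krahn inequality gives $E\ge\pi j_{0,1}^2\approx18.17$. Bourgain \cite{Bo} and Steinerberger \cite{St} improved this constant by a very small amount. For convex cells, Bucur, Fragal\`a, Velichkov and Verzini \cite{BFVV} reduced the conjecture to Faber--Krahn inequalities for polygons. Rates of convergence as $k\to\infty$ are studied in \cite{Cen}. The analogous statements for the perimeter and for the Cheeger constant are theorems of Hales \cite{Ha} and of Bucur and Fragal\`a \cite{BF}. For the eigenvalue and cells of arbitrary shape the conjecture has, to our knowledge, remained open even when $k=1$.

\subsection{}
We settle the cases $k=1$ and $k=2$. We also allow any number of cells, provided the partition has a {\em short period}:
\begin{enumerate}
\item[{[SP]}] The lattice $\Gamma$ contains a vector $a\ne0$ with $|a|^2\le2A$.
\end{enumerate}
The shortest period of the regular honeycomb has $|a|^2=2A/\sqrt3$. Our main result is the following.

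\begin{thm}\label{thm-main}
Suppose a periodic partition has at most two cells per period, or satisfies {\rm[SP]}. Then $E\ge\hex$. If $E=\hex$ then the closures of the cells form a tiling by congruent regular hexagons.
\end{thm}

In particular we obtain a Faber--Krahn inequality for tiles.

\begin{cor}
Let $D$ be a connected open set. Suppose its images under a plane crystallographic group are disjoint and cover the plane up to a null set. If the translations have index at most two in the group, for example if the group is a lattice, then
\[ |D|\,\lambda(D)\ge\hex,\]
with equality only if $\overline D$ is a regular hexagon.
\end{cor}

We do not prove the full conjecture. The first case that Theorem \ref{thm-main} leaves open is that of three cells without a short period.

The closest earlier argument is that of P\'olya and Szeg\H{o} \cite{PS}, who made a triangle converge to an equilateral one by repeated Steiner symmetrization. The same iteration applies to convex lattice tiles, which are parallelograms or centrally symmetric hexagons (cf.~\cite{CFN} for nonlocal perimeters). It breaks down for a general tile, because the symmetrized set may overlap its own translates two rows away.

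\subsection{}
Let $k=1$ and $A=1$, and let $u$ be the first eigenfunction of $D_1$. For each character $\chi$ of $\Gamma$ the function
\begin{equation}\label{eqn-signing}
\sum_{v\in\Gamma}\chi(v)\,u(\,\cdot-v)
\end{equation}
is a test function, with Rayleigh quotient $E$, for a magnetic Laplacian on $\RR^2/\Gamma$. The characters form a torus whose real points $\chi:\Gamma\to\{\pm1\}$ are the {\em signings}. The best lower bound that this torus provides for the hexagonal lattice is $8\pi^2/(3\sqrt3)\approx15.2$, which is too weak. The bound ignores a piece of nodal information: the function \eqref{eqn-signing} has a zero on every closed geodesic, including those along which $\chi$ is trivial. We keep this information and treat it as an obstacle.

\subsection{}
The language of signings and the local-global viewpoint are taken from Alon and Goresky \cite{AG}. They compare the signings of a matrix on a graph by means of a monotonicity lemma for neighboring signings, the local-global theorem of \cite{BCCM}, and a counting argument. Their results concern finite graphs and are not invoked here, but each step has a counterpart.

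Our {\em local-global lemma} (Lemma \ref{lem-local-global}) says that a minimizer which avoids the obstacle would be a local, hence global, minimizer of the linear problem. So the minimizer touches the obstacle, and this turns it into a tile. The {\em monotonicity lemma} (Lemma \ref{lem-monotonicity}) passes to a different signing of that tile and produces a lattice which is closer to hexagonal. The counting argument (Proposition \ref{prop-slab}) reduces any number of cells to two. Signed combinations of the eigenfunctions of cells, and mixed boundary problems on a quotient by reflections, are familiar from \cite{HHT,BHV}.

\subsection{}
The outcome is a sharp Poincar\'e inequality on a cylinder whose best constant is $\hex$, see Proposition \ref{prop-poincare}. The counting argument also gives a new bound in a problem of Bonnaillie-No\"el and L\'ena on partitions of thin tori, see Appendix \ref{sec-tori}.

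\section{Recollections on symmetrization}
\subsection{}\label{subsec-rearrangement}
Functions are real valued. We write $R(G)=\int|\nabla G|^2\big/\int G^2$ for the Rayleigh quotient and $G_\pm=\max(\pm G,0)$. Boundary values are understood as traces. Consider the cylinder and the rectangle
\[ C=(\RR/2w\ZZ)\times(0,h),\qquad P=(0,w)\times(0,h).\]
If $G\in H^1(C)$ then $G(\cdot,y)$ lies in $H^1$, and so is continuous, for almost every $y$.

The {\em symmetrization} $G^*$ is obtained by rearranging each $G(\cdot,y)$ so that it becomes even in $x$ and nonincreasing on $[0,w]$. The P\'olya--Szeg\H{o} inequality \cite{PS,Ka} states that $G^*\in H^1(C)$, that
\[ \int(\partial_xG^*)^2\,dx\le\int(\partial_xG)^2\,dx\ \text{ for almost every } y,\]
and that $\int_C(\partial_yG^*)^2\le\int_C(\partial_yG)^2$. Rearrangement on a circle preserves the order between functions and does not increase $L^2$ distances.

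A function on $P$ may be extended evenly in $x$ or in $y$. Hence it may be rearranged to be nonincreasing in either variable, with the same conclusions.

We need the following case of equality, which is in the spirit of \cite{BZ}.

\begin{lem}\label{lem-equality}
Suppose $R(G^*)=R(G)$, and $G^*$ is smooth on $P$ with $\partial_xG^*<0$. Then $G(x,y)=G^*(x-x_0,y)$ for some constant $x_0$.
\end{lem}
\begin{proof}
For almost every $y$ the functions $g=G(\cdot,y)$ and $f=G^*(\cdot,y)$ have the same Dirichlet integral $e$ on the circle. Write $g=f\circ\rho$, where $\rho$ is a continuous map from the circle onto $[0,w]$. Then $|\{\rho<s\}|=2s$, so $\int f'(\rho)^2dx=e$. Since $\rho$ crosses $(0,w)$ at least twice,
\[ e\le\int f'(\rho)^2|\rho'|\,dx=\int|f'(\rho)|\,|g'|\,dx\le e.\]
Equality on the right gives $|\rho'|=1$ almost everywhere. Equality on the left shows that $\rho$ goes up once and down once. Hence $G(x,y)=G^*(x-x_0(y),y)$ for some $x_0(y)$.

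Let $m_n(y)$ and $m_n^*(y)$ be the Fourier coefficients of $G$ and $G^*$ in the variable $x$. They lie in $H^1(0,h)$, the $m_n^*$ are real, and $m_n=e^{-in\pi x_0/w}m_n^*$. Since $m_1^*>0$ on $(0,h)$ we may take $x_0\in H^1_{\rm loc}$. Then
\[ |m_n'|^2=|(m_n^*)'|^2+(n\pi/w)^2(x_0')^2(m_n^*)^2.\]
Sum over $n$ and integrate over $y$. The equality $\int(\partial_yG)^2=\int(\partial_yG^*)^2$ gives $x_0'=0$.
\end{proof}

\subsection{Periodization}\label{subsec-periodization}
Let $a\in\RR^2$ be nonzero. Suppose $u\in H^1(\RR^2)$ is nonnegative and $u\cdot u(\,\cdot+na)=0$ for all integers $n\ne0$. Then
\[ U=\sum_{n\in\ZZ}u(\,\cdot+na)\]
lies in $H^1(\RR^2/\ZZ a)$, and it has the same $L^2$ norm and Dirichlet integral as $u$.

{\em The function $U$ has a zero on almost every circle parallel to $a$.} Indeed, on almost every line parallel to $a$ the terms of the sum are continuous and the sum converges locally uniformly. The sets where the terms are positive are disjoint open translates of one another, so they cannot cover the line.

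If $U$ and $U'$ are two such periodizations, $UU'=0$ and $\kappa>0$, then $U-\kappa U'$ has the same property. For if it had constant sign on a circle then $U$ or $U'$ would be positive on that circle.

\section{Signed pairs on a cylinder}
\subsection{The function $\Phi$}\label{subsec-Phi}
For $r>0$ set
\begin{equation}\label{eqn-wh}
w=(2r)^{-1/2},\qquad h=rw,
\end{equation}
so that the cylinder $C$ has area $2wh=1$. We say $G\in H^1(C)$ is {\em admissible} if $G\ne0$, if $\int_CG=0$, and if $G$ has a zero on almost every horizontal circle. No condition is imposed on $\partial C$. Define
\[ \Phi(r)=\inf\{R(G):\ G\text{ is admissible}\}.\]
A linear change of variables gives $\Phi(r)\le\max(r/s,s/r)\,\Phi(s)$, so $\Phi$ is continuous. We will repeatedly use the inequality
\begin{equation}\label{eqn-square}
\hex<2\pi^2,
\end{equation}
which is verified in Appendix \ref{sec-square}.

\subsection{Slabs}\label{subsec-slabs}
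Fix a periodic partition with $A=1$ and a primitive vector $a\in\Gamma$. Set $r=2/|a|^2$ and choose coordinates so that $a=(2w,0)$, with $w,h$ as in \eqref{eqn-wh}. Then $\Gamma$ is generated by $a$ and a vector $\tau$ whose second coordinate is $kh$.

Each $D_i$ has finite area, so it has a positive first eigenfunction, which we extend by zero. Let $\mathcal U$ be the collection of the periodizations along $a$ of these $k$ functions, together with all their translates by $\ZZ\tau$. The elements of $\mathcal U$ are functions on $\RR^2/\ZZ a$, and the product of any two of them is zero. For $t\in\RR$ define the {\em slab} $C_t$ and the form $Q_t$ by
\[ C_t=(\RR/2w\ZZ)\times(t,t+h),\qquad Q_t(U)=\int_{C_t}\left(|\nabla U|^2-EU^2\right).\]
We say $U\in\mathcal U$ {\em occupies} $C_t$ if $U|C_t\ne0$ and $Q_t(U)\le0$. Since $R(U)\le E$,
\begin{equation}\label{eqn-sum}
\sum_{j\in\ZZ}Q_{t+jh}(U)\le0.
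\end{equation}
So for every $t$, each $U\in\mathcal U$ occupies at least one of the slabs $C_{t+jh}$.

\subsection{}
Theorem \ref{thm-main} follows from two propositions, which are proved in \S\ref{sec-proofs}.

\begin{prop}\label{prop-slab}
If $E<2\pi^2$ then some slab is occupied by two different elements of $\mathcal U$.
\end{prop}

\begin{prop}\label{prop-poincare}
Let $r\ge1$ and let $G$ be admissible. Then $R(G)\ge\hex$. If equality holds then $r=\sqrt3$, and each of $G_+,G_-$ is a positive multiple of the restriction to $C$ of the periodized first eigenfunction of a regular hexagon. These hexagons have area one, two vertical sides, and centers on $\partial C$.
\end{prop}

\subsection{Proof of Theorem \ref{thm-main}}
Scale so that $A=1$, and assume that $E\le\hex$. We must show that $E=\hex$ and identify the cells. By \eqref{eqn-square} we have $E<2\pi^2$.

Let $a$ be a shortest nonzero vector of $\Gamma$. We claim that $|a|^2\le2$. Under [SP] this is the hypothesis, and for $k=1$ Minkowski's theorem gives $|a|^2\le4/\pi$. For $k=2$ the dual lattice is a rotated copy of $\frac12\Gamma$, so the first positive eigenvalue of $\RR^2/\Gamma$ is $\pi^2|a|^2$. Sum each of the two eigenfunctions over $\Gamma$ and take a nonzero combination with mean zero. This gives $\pi^2|a|^2\le E<2\pi^2$, as claimed.

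Thus $r=2/|a|^2\ge1$. By Proposition \ref{prop-slab} two elements $U,U'\in\mathcal U$ occupy some slab $C_t$. Choose $\kappa>0$ so that $G=U-\kappa U'$ has mean zero on $C_t$. Then $G$ is admissible by \S\ref{subsec-periodization}, and $R(G)\le E$. Proposition \ref{prop-poincare} gives $E=\hex$, and its equality statement applies to $U|C_t=G_+$ and to $\kappa U'|C_t=G_-$.

Consequently there is a cell $D$ belonging to $U$, and a regular hexagon $H$ of area one, whose suitably normalized eigenfunctions $u$ and $\varphi$ agree on a subset of $D\cap H$ of positive measure. By analyticity they agree on a component $W$ of $D\cap H$. Now $\min(u,\varphi)\in H^1_0(D\cap H)$, so its restriction $\varphi1_W$ lies in $H^1(\RR^2)$. Therefore $1_W\in H^1_{\rm loc}(H)$, which forces $W$ to have full measure in $H$. Since $u$ is continuous and positive on $D$, while $\varphi$ vanishes on $\partial H$, the set $D$ does not meet $\partial H$. It is connected, so $\overline D=\overline H$.

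Keep $t$ fixed. Call an element of $\mathcal U$ {\em aligned} if the closures of its cells are regular hexagons of area one, with two vertical sides, centered on one of the lines $y=t+jh$. The preceding argument shows that an element is aligned whenever it shares a slab $C_{t+jh}$ with another element.

Now count modulo $\tau$. There are $k$ elements and $k$ slabs, and some number $m\ge1$ of the elements are aligned. Each hexagon has width $2w$, so the aligned elements are centered on distinct lines. By symmetry each of them occupies the two slabs adjacent to its line. If $m<k$ they occupy at least $m+1$ slabs. The other $k-m$ elements must then occupy distinct slabs among the remaining ones, of which there are at most $k-m-1$. This is impossible, so $m=k$. The closures of all the cells are therefore regular hexagons of area $A$, and they tile the plane. \qed

\section{The obstacle problem}\label{sec-obstacle}
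Throughout this section we fix $r\ge1$ and assume that $\Phi(r)<2\pi^2$.

\subsection{Minimizers}
Consider the closed convex cone
\[ \KK=\Big\{F\in H^1(P):\ \int_PF=0,\ \ F(0,\cdot)\ge0\ge F(w,\cdot)\Big\}.\]
If $G$ is admissible then $G^*|P\in\KK$. Conversely, the even extension in $x$ of a nonzero $F\in\KK$ is admissible. So $\Phi(r)$ is the infimum of $R$ on $\KK\setminus\{0\}$, and it is attained by Rellich's theorem. In other words the form
\[ Q(F)=\int_P\left(|\nabla F|^2-\Phi(r)F^2\right)\]
is nonnegative on $\KK$, and it vanishes at the minimizers.

Rearrangement in $x$ preserves $\KK$. So does rearrangement in $y$, since by $L^2$ continuity it rearranges the traces on the vertical sides. It also preserves monotonicity in $x$. Hence there exists a {\em monotone} minimizer, by which we mean one that is nonincreasing in both variables.

Let $\iota(x,y)=(w-x,h-y)$. The Neumann eigenfunctions of $P$ are $\cos(m\pi x/w)\cos(n\pi y/h)$. They have parity $(-1)^{m+n}$ under $\iota$, and eigenvalues
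\begin{equation}\label{eqn-neumann}
2\pi^2\left(m^2r+n^2/r\right).
\end{equation}

\begin{lem}\label{lem-odd}
Every minimizer $F$ satisfies $F\circ\iota=-F$, and $\Delta F+\Phi(r)F=0$ in $P$. If $F$ is nonincreasing in $x$ then $\partial_xF<0$ in $P$.
\end{lem}
\begin{proof}
The function $F_+$ vanishes on the right side of $P$ and $F_-$ vanishes on the left side. So $\Phi(r)\ge\pi^2/(4w^2)=\pi^2r/2$, which gives $r<4$. By \eqref{eqn-neumann} every nonconstant $\iota$-even Neumann eigenfunction then has eigenvalue greater than $2\pi^2$. Thus $Q$ is positive definite on the even functions of mean zero.

Write $F=F_o+F_e$ for the odd and even parts. Both have mean zero. The function $-F\circ\iota$ lies in $\KK$, so $F_o\in\KK$ by convexity, and $Q(F_o)\ge0$. From $0=Q(F)=Q(F_o)+Q(F_e)$ we obtain $F_e=0$.

Let $\psi\in C_c^\infty(P)$. If $\psi$ is odd then $F+s\psi\in\KK$ for all $s$, so the bilinear form $Q(F,\psi)$ vanishes. If $\psi$ is even it vanishes by parity. This proves the differential equation.

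If $F$ is nonincreasing in $x$ then $-\partial_xF$ is nonnegative and superharmonic, so it is either positive or identically zero. The second case is excluded because an element of $\KK$ that does not depend on $x$ is zero.
\end{proof}

\begin{lem}[Local-global]\label{lem-local-global}
A monotone minimizer $F$ satisfies $F(\cdot,h)\le0$.
\end{lem}
\begin{proof}
Suppose not. By monotonicity $F\ge\epsilon$ on $(0,\delta)\times(0,h)$ for some $\epsilon,\delta>0$. So $F\ge\epsilon$ on the left side of $P$ and, by Lemma \ref{lem-odd}, $F\le-\epsilon$ on the right side.

For any $\psi\in C^\infty(\overline P)$ of mean zero we then have $F+s\psi\in\KK$ when $|s|$ is small. Hence $Q(F,\psi)=0$ and $Q(\psi)\ge0$. By density, $F$ minimizes $R$ among {\em all} functions of mean zero. Therefore $\Phi(r)=2\pi^2/r$ by \eqref{eqn-neumann}. This forces $r>1$, so $F$ is a multiple of $\cos(\pi y/h)$. But $F$ is positive on the left side of $P$, which is a contradiction.
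\end{proof}

\subsection{The tile of a minimizer}\label{subsec-tile}
Let $F$ be a monotone minimizer. Let $B=(-w,w)\times(-h,h)$ and define
\[ u(x,y)=F_+(|x|,|y|)\ \text{ on }B,\qquad u=0\ \text{ elsewhere}.\]
The function $F_+$ vanishes on the right side of $P$ and, by Lemma \ref{lem-local-global}, on the top. So $u\in H^1_0(B)$. Since $F$ is odd and is nonzero almost everywhere,
\begin{equation}\label{eqn-tile}
R(u)=\Phi(r),\qquad |\{u>0\}|=1.
\end{equation}
Let $\Gamma_r$ be the lattice of covolume one generated by
\[ a=(2w,0),\qquad b=(w,h),\qquad c=b-a=(-w,h).\]
For nonzero $v\in\Gamma_r$ the rectangles $B$ and $B+v$ meet only if $v=\pm b$ or $v=\pm c$. On $B\cap(B+b)=P$ we have $u=F_+$ and $u(\,\cdot-b)=F_+\circ\iota=F_-$. The other three cases follow by reflection. Hence
\[ u\cdot u(\,\cdot-v)=0\ \text{ for all nonzero }v\in\Gamma_r.\]
On $P$, the function $F$ is the sum \eqref{eqn-signing} for the signing $\chi(a)=1$, $\chi(b)=-1$.

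\section{Monotonicity}
We now change to the signing $\chi(a)=-1$, $\chi(b)=1$.

\begin{lem}[Monotonicity]\label{lem-monotonicity}
Suppose $r\ge1$ and $\Phi(r)<2\pi^2$. Set
\[ r'=\frac{4r}{1+r^2}.\]
Then $1<r'\le2$ and $\Phi(r')\le\Phi(r)$. If $\Phi(r')=\Phi(r)$ then $r=\sqrt3$, and for every monotone minimizer the function $u$ vanishes outside the Voronoi cell of $\Gamma_r$, which is a regular hexagon.
\end{lem}

\subsection{Proof of the inequality}\label{subsec-inequality}
Let $F$ and $u$ be as in \S\ref{subsec-tile}. Since $u\in H^1_0(B)$,
\[ 2\pi^2>\Phi(r)\ge\lambda(B)=\frac{\pi^2}{2}\left(r+\frac1r\right)=\frac{2\pi^2}{r'}.\]
So $r'>1$, and clearly $r'\le2$. Moreover $r'=2/|b|^2$, so the numbers that \eqref{eqn-wh} attaches to $r'$ are $w'=|b|/2$ and $h'=1/|b|$.

Choose orthonormal coordinates $(\xi,\eta)$ in which $b=(2w',0)$ and $\eta(c)=h'$. The corners of $B$ are $\pm b$ and $\pm c$, so $B$ lies in the strip $|\eta|<h'$. Let $U$ be the periodization of $u$ along $b$, and set
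\[ G=U-U(\,\cdot-c)\quad\text{on}\quad C'=(\RR/2w'\ZZ)\times(0,h').\]
The two terms have product zero. Since $U(-z)=U(z)$, the cylinder $C'$ carries half of $\int U^2$ and half of $\int|\nabla U|^2$. For the same reason the isometry $z\mapsto c-z$ of $C'$ exchanges the two terms. Therefore $G$ has mean zero and $R(G)=R(u)=\Phi(r)$. It is admissible by \S\ref{subsec-periodization}, so $\Phi(r')\le\Phi(r)$.

\subsection{The case of equality}
Suppose $\Phi(r')=\Phi(r)$. Then $G^*$ gives a minimizer for $r'$, and $R(G^*)=R(G)$. Lemmas \ref{lem-odd} and \ref{lem-equality} imply that
\[ G(\xi,\eta)=G^*(\xi-\xi_0,\eta)\]
for some $\xi_0$. As $U=G_+$ on $C'$, the trace of $U$ on the circle $\eta=0$ is a nonincreasing function of the distance from $\xi_0$.

On the other hand, $F(tb)$ is strictly decreasing for $0<t<1$, and it vanishes at $t=\frac12$ because $F$ is odd. So $U(tb)=F(|t|b)$ for $0<|t|\le\frac12$. Thus the same trace is a strictly decreasing function of the distance from $0$. Hence $\xi_0=0$. Using $U(-z)=U(z)$ we conclude that $U$ is even in $\xi$, and that it vanishes on the lines $\xi=\pm w'$.

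In each open quadrant of $B$ the function $u$ is continuous. By monotonicity its positive set there is connected and has the origin in its closure. Since $0\le u\le U$, this set does not meet the lines $\xi=\pm w'$. So $u$ is supported in $|\xi|\le w'$, where it equals $U$. In particular $u$ is invariant under the reflection $\sigma$ in the line $b^\perp$.

The function $u$ is also even in $x$ and is supported in $|x|\le w$. Therefore it is supported in
\[ V=\left\{z:\ |z\cdot v|\le\tfrac12|v|^2\ \text{ for }v=a,b,c\right\}.\]
Since $r\ge1$, the triangle with vertices $0,a,b$ is not obtuse, so $V$ is the Voronoi cell of $\Gamma_r$ and $|V|=1$. By \eqref{eqn-tile} the set $\{u>0\}$ equals $V$ up to a null set. Hence $\sigma V=V$.

If $r=1$ then $V$ is a unit square and $R(u)\ge2\pi^2$, contrary to the hypothesis. So $r>1$ and $V$ is a hexagon. Its sides are perpendicular to $a,b,c$, at distances $\frac12|a|,\frac12|b|,\frac12|c|$ from the origin. The vector $a$ is neither parallel nor perpendicular to $b$, so $\sigma$ carries the sides perpendicular to $a$ onto another pair of sides. Therefore $|a|=|b|=|c|$, that is, $r=\sqrt3$ and $V$ is regular. \qed

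\section{Proofs of Propositions \ref{prop-slab} and \ref{prop-poincare}}\label{sec-proofs}
\subsection{Proof of Proposition \ref{prop-slab}}
Suppose no slab has two occupants, and fix $t$. Sending an occupied slab $C_{t+jh}$ to its occupant defines a map that commutes with translation by $\tau$. By \eqref{eqn-sum} this map is onto $\mathcal U$. The group $\ZZ\tau$ acts freely, with $k$ orbits, both on $\mathcal U$ and on the set of all slabs $C_{t+jh}$. It follows that each of these slabs is occupied, and that each $U\in\mathcal U$ occupies exactly one of them.

Let $U$ be the occupant of $C_t$. We claim that $Q_t(U)<0$. On each of the other slabs $C_{t+jh}$, either $U=0$ or $Q_{t+jh}(U)>0$. So if $Q_t(U)=0$ then \eqref{eqn-sum} forces $U$ to vanish outside $C_t$. Since $U$ also has a zero on almost every horizontal circle, this would give
\[ E\ge R(U)\ge\frac{\pi^2}{(2w)^2}+\frac{\pi^2}{h^2}\ge\frac{2\pi^2}{2wh}=2\pi^2,\]
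contrary to the hypothesis.

Thus for every $t\in\RR$ there is exactly one $U\in\mathcal U$ with $Q_t(U)<0$. Each $Q_t(U)$ is continuous in $t$, so this element is a locally constant, hence constant, function of $t$. But the occupant of $C_{t+kh}$ is the translate by $\tau$ of the occupant of $C_t$. This is a contradiction. \qed

\subsection{Proof of Proposition \ref{prop-poincare}}
First let $r=\sqrt3$. Let $\varphi$ be the positive first eigenfunction of the regular hexagon $V$, extended by zero, and set
\[ F_0=\big(\varphi-\varphi(\,\cdot-b)\big)\big|P.\]
Then $F_0\in\KK$ and $R(F_0)=\hex$, so $\Phi(\sqrt3)\le\hex<2\pi^2$. Here $r'=r$, so the equality statement of Lemma \ref{lem-monotonicity} applies. The function $u$ attached to any monotone minimizer lies in $H^1_0(V)$, and therefore
\[ \Phi(\sqrt3)=R(u)=\hex.\]
It also follows that every monotone minimizer is a positive multiple of $F_0$.

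Next let $r\ge1$ be such that $\Phi(r)\le\hex$. By Lemma \ref{lem-monotonicity} the iterates $r',r'',\dots$ lie in $(1,2]$, and $\Phi$ does not increase along them. The map $s\mapsto4s/(1+s^2)$ fixes $\sqrt3$, and for $s\ge1$ its derivative has absolute value
\[ \frac{4(s^2-1)}{(1+s^2)^2}\le\frac12.\]
So the iterates converge to $\sqrt3$. By the continuity of $\Phi$,
\[ \hex=\Phi(\sqrt3)\le\Phi(r')\le\Phi(r)\le\hex.\]
Hence $\Phi(r')=\Phi(r)$, and Lemma \ref{lem-monotonicity} gives $r=\sqrt3$. This proves that $\Phi(r)>\hex$ for every other $r\ge1$.

Finally let $r=\sqrt3$, and let $G$ be admissible with $R(G)=\hex$. Then $F=G^*|P$ is a minimizer, so by Lemmas \ref{lem-odd} and \ref{lem-equality} the function $G$ is a horizontal translate of $G^*$. The rearrangement of $F$ in $y$ is a monotone minimizer, so after scaling it equals $F_0$. The function $-\partial_yF_0$ is nonnegative, superharmonic and not identically zero, hence it is positive in $P$.

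Apply Lemma \ref{lem-equality}, with the roles of the variables exchanged, to the even extension of $F$ in $y$. This extension is a translate in $y$ of the even extension of $F_0$. Both are even, so the translation is by $0$ or by $h$. Thus $F(x,y)$ equals $F_0(x,y)$ or $F_0(x,h-y)$. In either case $G_+$ and $G_-$ have the stated form. \qed

\appendix
\section{Proof of inequality (\ref{eqn-square})}\label{sec-square}
We give a test function so that the proof does not depend on a numerical value of $\hex$. Let $X,Y,Z$ be the scalar products of a point with three unit vectors whose sum is zero. The inequalities $|X|,|Y|,|Z|<\frac12$ define a regular hexagon of area $\sqrt3/2$. The function
\[ \psi=4\cos\pi X\cos\pi Y\cos\pi Z=1+S,\qquad S=\cos2\pi X+\cos2\pi Y+\cos2\pi Z,\]
vanishes on its boundary and satisfies $-\Delta\psi=4\pi^2S$.

On the hexagon, $X$ has density $\frac43(1-|s|)$ on $[-\frac12,\frac12]$, and $X-Y$ has density $\frac23\min(1,2-2|s|)$ on $[-1,1]$. So the averages of $\cos2\pi X$, $\cos4\pi X$ and $\cos2\pi(X-Y)$ are $4/(3\pi^2)$, $0$ and $-4/(3\pi^2)$. It follows that $S$ has average $4/\pi^2$ and $S^2$ has average $3/2$. Hence
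\[ \hex\le\frac{\sqrt3}{2}R(\psi)=2\pi^2\cdot\frac{\sqrt3\,(3\pi^2+8)}{5\pi^2+16}<2\pi^2,\]
because $(3\sqrt3-5)\pi^2<2<16-8\sqrt3$.

\section{Strips on thin tori}\label{sec-tori}
Consider the torus $T=(\RR/\ZZ)\times(\RR/\ell\ZZ)$, on which cells are now allowed to wind. Its partition into $k$ vertical strips has eigenvalue $k^2\pi^2$. Helffer and Hoffmann-Ostenhof \cite{HH} showed that this partition is minimal when $k$ is even and $\ell<2/k$, and when $k$ is odd and $\ell<1/k$. For odd $k$, Bonnaillie-No\"el and L\'ena \cite{BL} slightly enlarged this range and conjectured that the threshold is $2/\sqrt{k^2-1}$. The argument for Proposition \ref{prop-slab} does not reach this value, but it gives the conjectured leading order.

\begin{prop}
Let $k\ge2$ and $\ell\le2/k$. If $D_1,\dots,D_k$ are disjoint nonempty open subsets of $T$ then $\max_i\lambda(D_i)\ge k^2\pi^2$.
\end{prop}
\begin{proof}
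Suppose not. Let $u_i$ be the first eigenfunctions, and let $q_i(t)$ be the integral of $|\nabla u_i|^2-k^2\pi^2u_i^2$ over the slab $t<x<t+1/k$. The first positive Neumann eigenvalue of this slab is $\min(k^2\pi^2,4\pi^2/\ell^2)=k^2\pi^2$. So for each $t$ at most one $q_i(t)$ is negative.

On the other hand, each $q_i$ is negative at one or more of the $k$ points $t+j/k$. So for each $t$ there is exactly one index $i(t)$ with $q_{i(t)}(t)<0$, and $i(t+1/k)\ne i(t)$. This is impossible, since $i(t)$ is locally constant.
\end{proof}

\end{document}
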